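\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand\RR{{\mathbb R}}
\newcommand\NN{{\mathbb N}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\TT{{\mathbb T}}
\newcommand\HH{{\mathbb H}}
\newcommand\cH{{\mathcal H}}
\newcommand\LL{{\rm L}^2}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\rank}{rank}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}

\begin{document}

\title{A short proof of F\"uhr's sampling theorem\\ for the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
F\"uhr characterised, by an inequality for the multiplicity function, the
left-invariant subspaces of $\LL(\HH)$ which have a tight frame consisting of
the lattice translates of one function. We derive both directions of this
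characterisation, for all lattices and all multiplicities, from Parseval's
formula for Fourier series. No result on Weyl-Heisenberg frames or superframes
is used. The original theorem also asserts that such a frame is never an
orthonormal basis. Currey and Mayeli found a counterexample, and our argument
shows that, up to automorphisms and unitary equivalence, their space is the
only exception.
\end{abstract}

\section{Introduction}

We begin by fixing terminology. Let $G$ be a second countable unimodular
locally compact group, $\lambda$ its left regular representation, and
$\cH\subset\LL(G)$ a closed left-invariant subspace. Let $\Gamma<G$ be a
lattice and $\Phi\in\cH$. The family
$\lambda(\Gamma)\Phi=(\lambda(\gamma)\Phi)_{\gamma\in\Gamma}$ is a
{\bf tight frame} of $\cH$ with constant $c>0$ if
\begin{equation}\label{eq:frame}
 \sum_{\gamma\in\Gamma}|\langle f,\lambda(\gamma)\Phi\rangle|^2=c\,\|f\|^2
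 \qquad(f\in\cH).
\end{equation}
It is {\bf normalised} if $c=1$, which can always be arranged by rescaling
$\Phi$. Taking $f=\Phi$ in (\ref{eq:frame}) shows that a normalised tight frame
is an orthonormal basis exactly when $\|\Phi\|=1$. A vector $\eta\in\cH$ is
{\bf admissible} if $V_\eta f(x)=\langle f,\lambda(x)\eta\rangle$ defines an
isometry $V_\eta:\cH\to\LL(G)$. We write $\chi_E$ for the indicator function of
a set $E$ and $|E|$ for its measure.

For the three-dimensional Heisenberg group $\HH$, F\"uhr
\cite[Theorem 4.1]{Fu} determined the pairs $(\cH,\Gamma)$ for which a tight
frame exists. The purpose of this note is to give a simpler proof. The idea is
that $\Gamma$ has a normal subgroup $\ZZ^2$ which, in a suitable model of
$\cH$, acts by multiplication with the characters of the torus $\TT^2$. For a
set $E$ that projects injectively to $\TT^2$, Parseval's formula therefore
evaluates the sum in (\ref{eq:frame}) as soon as one of the two vectors is
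$\chi_E$. Taking $\chi_E$ as the generator gives sufficiency, and taking it as
the test vector leads to necessity.

One assertion of \cite[Theorem 4.1]{Fu}, the nonexistence of orthonormal bases,
is false as printed, by an example of Currey and Mayeli \cite{CM2}. We prove it
in every case in which it is true, and identify the single exception.

The note is organised as follows. Section 2 deals with admissibility, for
general groups. Section 3 recalls the background on $\HH$, and Section 4 states
the theorem and compares the two proofs. The proof occupies Sections 5 and 6.
In Section 7 we check the exceptional case by a direct computation.

F\"uhr's argument (see also \cite[Chapter 6]{Fu2}) is the only one known to us
that covers the whole characterisation. It works with Weyl-Heisenberg frames in
each fibre of the Plancherel decomposition, as do the later papers
\cite{CM1,CM2,Ou1}. Our ingredients have the following sources. Obtaining tight
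frames from Parseval's formula goes back to Daubechies, Grossmann and Meyer
\cite{DGM}, and sets that tile for one action and pack for another were used by
Han and Wang \cite{HW}. Placing intervals side by side to accommodate
multiplicities is Balan's device \cite{Ba}, also used in \cite{Fu}. Closest to
our sufficiency proof are the example in \cite{CM2}, a paper which also uses
Fourier series on $\TT^2$ to test orthonormality, and Oussa's sufficient
packing condition for metabelian groups \cite{Ou2}. Both concern
multiplicity-free spaces. What we add is that one identity on the torus handles
arbitrary multiplicities and, together with the frame bound for the central
translates alone, yields the converse.

\section{Lattice frames and admissible vectors}

The following averaging argument is standard; compare
\cite[Proposition 2.6]{Fu}, \cite[Chapter 2]{Fu2} and \cite{RV}. Recall that
$\covol(\Gamma)=|A|$, for any Borel set $A$ whose translates $A\gamma$
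partition $G$.

\begin{prop}\label{prop:adm}
If $\lambda(\Gamma)\Phi$ is a tight frame of $\cH$ with constant $c$, then
$(c\covol(\Gamma))^{-1/2}\Phi$ is admissible.
\end{prop}

\begin{proof}
For $f\in\cH$, apply (\ref{eq:frame}) to the vectors $\lambda(x)^{-1}f\in\cH$:
\[
 \int_G|\langle f,\lambda(x)\Phi\rangle|^2\,dx
 =\int_A\sum_{\gamma\in\Gamma}
   |\langle\lambda(x)^{-1}f,\lambda(\gamma)\Phi\rangle|^2\,dx
 =c\,|A|\,\|f\|^2. \qedhere
\]
\end{proof}

\begin{rem}\label{rem:sampling}
This links frames to sampling, as in \cite[Section 2]{Fu}. Let $c=1$. By the
proposition, $V_\Phi(\cH)$ is a closed left-invariant subspace of $\LL(G)$
consisting of continuous functions. Applying $V_\Phi$ to the expansion
$f=\sum_\gamma\langle f,\lambda(\gamma)\Phi\rangle\lambda(\gamma)\Phi$ shows
that every $g\in V_\Phi(\cH)$ satisfies
\[
 g(x)=\sum_{\gamma\in\Gamma}g(\gamma)\,S(\gamma^{-1}x),\qquad S=V_\Phi\Phi,
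\]
in $\LL$ and uniformly. One calls $S$ a {\bf sinc-type function}.
\end{rem}

\section{The Heisenberg group}

We keep the conventions of \cite{Fu}. Thus $\HH$ is $\RR^3$ with Lebesgue
measure and the product
\[
 (p,q,t)(p',q',t')=\big(p+p',\,q+q',\,t+t'+(pq'-qp')/2\big).
\]
For $h\in\RR'=\RR\setminus\{0\}$, the {\bf Schr\"odinger representation}
$\rho_h$ acts irreducibly on $\LL(\RR)$ by
\[
 [\rho_h(p,q,t)f](x)=e^{2\pi i(ht+qx+hpq/2)}f(x+hp).
\]
We quote three classical facts, none of which concerns frames. The first and
the third define the quantities that appear in the theorem.

\medskip\noindent
{\bf (A) Multiplicities} \cite[\S18.8]{Di}, \cite[Chapter 7]{Fo2}. Under the
Plancherel transform, the projection onto a closed left-invariant subspace
$\cH$ becomes right multiplication by a measurable field of projections
$\widehat P_h$ on $\LL(\RR)$. With the {\bf multiplicity function}
$m(h)=\rank\widehat P_h\in\{0,1,\dots,\infty\}$ one has
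\[
 \lambda|_{\cH}\simeq\int_{\RR'}^{\oplus}m(h)\,\rho_h\;|h|\,dh .
\]
We take $m$ to be a Borel function and put $m(0)=0$.

\medskip\noindent
{\bf (B) Equivalences.} An irreducible unitary representation of $\HH$ in which
$(0,0,t)$ acts as $e^{2\pi iht}$, $h\neq0$, is equivalent to $\rho_h$
(Stone-von Neumann, \cite[Theorem 1.50]{Fo}). The equivalence class of a direct
integral over $\RR'$ is unchanged if the measure is replaced by an equivalent
one, or the measurable field of representations by another one with equivalent
fibres \cite[\S\S8.2, 18.7]{Di}.

\medskip\noindent
{\bf (C) Lattices} \cite[Section 2]{GW}. Every lattice of $\HH$ has the form
$\Gamma=\alpha(\Gamma_d)$, for an automorphism $\alpha$ and a unique integer
$d=d(\Gamma)\ge1$, where
\[
 \Gamma_d=\{(n,0,0)(0,dk,\ell):n,k,\ell\in\ZZ\}.
\]
The number $r=r(\Gamma)>0$ is defined by requiring that $(0,0,r)$ generate the
intersection of $\Gamma$ with the centre.

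\medskip
In (C) we have $\alpha(0,0,t)=(0,0,\pm rt)$. The automorphism
$(p,q,t)\mapsto(-p,q,-t)$ preserves $\Gamma_d$, so we may assume that the sign
is $+$. The map $\alpha$ is linear and respects commutators. Hence it induces a
map of determinant $r$ on the $(p,q)$-plane, and $\det\alpha=r^2$. Since
$[0,1)\times[0,d)\times[0,1)$ is a fundamental domain for $\Gamma_d$, we obtain
\begin{equation}\label{eq:covol}
 \covol(\Gamma)=dr^2 .
\end{equation}

\section{Main result}

\begin{thm}\label{thm:main}
Let $\cH\subset\LL(\HH)$ be a closed left-invariant subspace with multiplicity
function $m$, and let $\Gamma<\HH$ be a lattice, with $d=d(\Gamma)$ and
$r=r(\Gamma)$.
\begin{enumerate}
\item[(i)] The space $\cH$ has a tight frame $\lambda(\Gamma)\Phi$, $\Phi\in\cH$,
if and only if
\begin{equation}\label{eq:cond}
 m(h)\,|h|+m\Big(h-\frac1r\Big)\Big|h-\frac1r\Big|\le\frac1{dr}
 \qquad\text{for almost every }h\in\RR .
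\end{equation}
In that case $m$ vanishes almost everywhere outside
$[-\frac1{dr},\frac1{dr}]$.
\item[(ii)] For every such frame, with constant $c$, the vector
$\frac1{\sqrt{cd}\,r}\Phi$ is admissible for $\cH$.
\item[(iii)] The space $\cH$ has no orthonormal basis of the form
$\lambda(\Gamma)\Phi$, unless
\begin{equation}\label{eq:exc}
 d=1\quad\text{and}\quad m=\chi_{[-1/r,\,1/r]}\ \text{ almost everywhere}.
\end{equation}
If (\ref{eq:exc}) holds, then normalised tight frames $\lambda(\Gamma)\Phi$
exist, and all of them are orthonormal bases.
\end{enumerate}
\end{thm}

\begin{rems}
{\bf 1.} Parts (i) and (ii) are those of \cite[Theorem 4.1]{Fu}, where (ii) is
to be read with $c=1$. Part (iii) is stated there without the exception. The
proof in \cite{Fu} takes (\ref{eq:cond}), for $r=1$, to be strict at irrational
$h$. Under (\ref{eq:exc}), however, it reads $h+(1-h)\le1$ on $(0,1)$.

{\bf 2.} Both proofs rest on (A)--(C). The original one then needs:
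\begin{itemize}
\item a passage to frames in almost every fibre, with a null set independent of
the test vector \cite[Proposition 5.1]{Fu};
\item the density theorem and the norm formula for Weyl-Heisenberg frames,
quoted in \cite[Theorem 6.1]{Fu};
\item existence and orthogonality results for superframes
\cite[Lemma 6.2, Proposition 6.3]{Fu};
\item a separate argument for $d=1$, where the fibres at $h$ and $h-1$ interact;
\item the description of admissible vectors by their Plancherel transforms,
quoted in \cite[Theorem 3.4]{Fu}.
\end{itemize}
Here these are replaced by Proposition \ref{prop:adm} and two applications of
Parseval's formula, one on $\TT^2$ and one on $\TT$.
\end{rems}

\section{Reduction to Fourier series}

Let $\NN=\{1,2,\dots\}$, and give
\[
 X=\{(h,j,x)\in\RR'\times\NN\times\RR:\ j\le m(h/r)\}
\]
Lebesgue measure in $h$ and $x$ and counting measure in $j$. Define unitary
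operators on $\LL(X)$ by
\[
 Tf(h,j,x)=f(h,j,x+dh),\qquad
 M_{k,\ell}f(h,j,x)=e^{2\pi i(\ell h+kx)}f(h,j,x).
\]

\begin{lemma}\label{lem:model}
The representation $\gamma\mapsto\lambda(\alpha(\gamma))|_\cH$ of $\Gamma_d$ is
equivalent to the representation $\pi$ on $\LL(X)$ given by
$\pi\big((n,0,0)(0,dk,\ell)\big)=T^nM_{k,\ell}$.
\end{lemma}

\begin{proof}
By (B), $\rho_h\circ\alpha\simeq\rho_{rh}$. So by (A), (B) and the substitution
$h\to h/r$, the representation $(\lambda\circ\alpha)|_\cH$ is equivalent to the
direct integral of the $m(h/r)\rho_h$ with respect to Lebesgue measure. This
acts on $\LL(X)$, through $\rho_h$ in the variable $x$. There $(n,0,0)$
replaces $x$ by $x+nh$, and $(0,dk,\ell)$ multiplies by
$e^{2\pi i(\ell h+dkx)}$. Conjugation by the unitary operator
$f\mapsto d^{-1/2}f(h,j,x/d)$ gives $\pi$.
\end{proof}

Call a Borel set $E\subset X$ a {\bf packing set} if the map
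\[
 \kappa:X\to\TT^2=\RR^2/\ZZ^2,\qquad\kappa(h,j,x)=(h,x)+\ZZ^2,
\]
is injective on $E$. Fixing $j$ and the integer parts of $h$ and $x$ partitions
$X$ into countably many packing sets, on each of which $\kappa$ preserves
measure. Consequently $\kappa$ identifies any packing set, as a measure space,
with a Borel subset of $\TT^2$.

\begin{lemma}\label{lem:key}
For every packing set $E$ and every $f\in\LL(X)$,
\begin{equation}\label{eq:key}
 \sum_{\gamma\in\Gamma_d}|\langle\chi_E,\pi(\gamma)f\rangle|^2
 =\sum_{\gamma\in\Gamma_d}|\langle f,\pi(\gamma)\chi_E\rangle|^2
 =\int_E\,\sum_{n\in\ZZ}|T^nf|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first equality is the substitution $\gamma\to\gamma^{-1}$. For fixed $n$,
the numbers
\[
 \langle f,T^nM_{k,\ell}\chi_E\rangle=\int_E(T^{-n}f)\,e^{-2\pi i(\ell h+kx)}
\]
are the Fourier coefficients of $(T^{-n}f)|_E$, carried to $\TT^2$ by $\kappa$
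and extended by zero. By Parseval's formula their squared moduli add up to
$\int_E|T^{-n}f|^2$. Now sum over $n$.
\end{proof}

\section{Proof of the main result}

Part (ii) is Proposition \ref{prop:adm} together with (\ref{eq:covol}). The last
sentence of (i) follows from (\ref{eq:cond}), because $m(h)\ge1$ wherever
$m(h)\ne0$. For the rest, Lemma \ref{lem:model} allows us to consider
normalised tight frames $\pi(\Gamma_d)\Phi$ of $\LL(X)$. Put
\[
 a(h)=d\,|h|\,m(h/r),\qquad w(h)=\sum_{i\in\ZZ}a(h+i).
\]
After replacing $h$ by $h/r$ and multiplying by $dr$, condition (\ref{eq:cond})
becomes
\begin{equation}\label{eq:cond2}
 a(h)+a(h-1)\le1\qquad\text{for almost every }h\in\RR .
\end{equation}

\medskip\noindent
{\bf Sufficiency in (i).} Assume (\ref{eq:cond2}). After removing a null set of
values of $h$ from $X$, we may suppose that $|h|<1$ on $X$ and that
(\ref{eq:cond2}) holds everywhere. Let
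\begin{equation}\label{eq:E}
 E=\Big\{(h,j,x)\in X:\ j-1<\frac{x}{dh}<j\Big\}.
\end{equation}
We claim that $E$ is a packing set. Two points of $E$ with the same image under
$\kappa$ have their first coordinates in $\{h,h-1\}$, for some $h\in(0,1)$. As
$j$ varies, the $x$-sections of $E$ over $h$ are disjoint subintervals of
$(0,a(h))$, and those over $h-1$ are disjoint subintervals of $(-a(h-1),0)$. By
(\ref{eq:cond2}), they all lie in one open interval of length at most $1$. So
$x$ modulo $1$ determines both $x$ and the section containing it, and the two
points coincide.

Since $T$ shifts $x/(dh)$ by $1$, the right-hand side of (\ref{eq:key}) equals
$\|f\|^2$. Thus $\pi(\Gamma_d)\chi_E$ is a normalised tight frame.

\medskip\noindent
{\bf Necessity in (i).} Let $\pi(\Gamma_d)\Phi$ be a normalised tight frame.
Then (\ref{eq:key}) with $f=\Phi$ says that $|E|=\int_E\sum_n|T^n\Phi|^2$ for
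every packing set $E$. Borel subsets of packing sets are packing sets, and
countably many packing sets cover $X$. Hence $\sum_n|T^n\Phi|^2=1$ almost
everywhere. Integrating this over $0\le x<d|h|$ and summing over $j$ gives
\begin{equation}\label{eq:mass}
 \sum_{j\le m(h/r)}\int_\RR|\Phi(h,j,x)|^2\,{\rm d}x=a(h)
 \qquad\text{for almost every }h .
\end{equation}
In particular,
\begin{equation}\label{eq:norm}
 \|\Phi\|^2=\int_\RR a(h)\,{\rm d}h=\int_0^1w(h)\,{\rm d}h ,
\end{equation}
so the $1$-periodic function $w$ is finite almost everywhere.

Let $B=\{h\in[0,1):w(h)>1\}$. Define $f\in\LL(X)$ by $f=\Phi/w(h)$ where
$h\in B+\ZZ$, and $f=0$ elsewhere. By (\ref{eq:mass}) and periodisation,
\[
 \|f\|^2=\int_B\frac{{\rm d}h}{w(h)},\qquad
 \langle f,M_{0,\ell}\Phi\rangle=\int_Be^{-2\pi i\ell h}\,{\rm d}h .
\]
Apply Parseval's formula to $\chi_B$, and keep only the central elements of
$\Gamma_d$ in the frame identity for $f$:
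\[
 |B|=\sum_{\ell\in\ZZ}|\langle f,M_{0,\ell}\Phi\rangle|^2
 \le\|f\|^2=\int_B\frac{{\rm d}h}{w(h)} .
\]
As $1/w<1$ on $B$, this forces $|B|=0$. Therefore $a(h)+a(h-1)\le w(h)\le1$
almost everywhere, which is (\ref{eq:cond2}).

\medskip\noindent
{\bf Part (iii).} Let $\pi(\Gamma_d)\Phi$ be an orthonormal basis. We have just
seen that $w\le1$, and (\ref{eq:norm}) gives $\int_0^1w=1$. So $w=1$ almost
everywhere. Since $a$ vanishes almost everywhere outside $[-1,1]$, this means
that
\[
 d\,m\Big(\frac hr\Big)\,h+d\,m\Big(\frac{h-1}r\Big)\,(1-h)=1
 \qquad\text{for almost every }h\in(0,1).
\]
For irrational $h$, the only solution of $\mu h+\nu(1-h)=1$ in integers is
$\mu=\nu=1$. This yields (\ref{eq:exc}).

Conversely, (\ref{eq:exc}) gives $w=1$ almost everywhere. Then
(\ref{eq:cond2}) holds, so normalised tight frames exist. By (\ref{eq:norm})
each of them has $\|\Phi\|=1$, and is therefore an orthonormal basis.
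\hfill$\Box$

\begin{rem}
The function $w$ plays the role that the centre-valued von Neumann dimension
has in Bekka's treatment of lattice orbits \cite{Be}. The identity
$\sum_n|T^n\Phi|^2=1$ is the analogue of a familiar property of tight
Weyl-Heisenberg windows. Neither theory is needed above.
\end{rem}

\section{An explicit example}

Since the exception in (iii) contradicts the statement in \cite{Fu}, we confirm
orthonormality directly. This section is not part of the proof. Let
$\Gamma=\Gamma_1$ and $m=\chi_{[-1,1]}$. The index $j$ can be dropped, and
$\pi$ extends to $\HH$, acting through $\rho_h$ in the variable $x$. The set
(\ref{eq:E}) is the pair of triangles $\{0<|h|<1,\ 0<x/h<1\}$. Up to a change
of coordinates and an integer shift of one triangle, $\chi_E$ is the generator
found by Currey and Mayeli \cite{CM2}.

The sinc-type function of Remark \ref{rem:sampling} is
$S(p,q,t)=\langle\chi_E,\pi(p,q,t)\chi_E\rangle$. It vanishes for $|p|\ge1$.
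For $|p|<1$, the substitution $x=h(u-p/2)$ gives
\[
 S(p,q,t)=\int_{|p|/2}^{1-|p|/2}\int_{-1}^1|h|\,e^{-2\pi ih(t+qu)}
 \,{\rm d}h\,{\rm d}u .
\]
The inner integral equals $F'(t+qu)$, where $F$ is the entire function
$F(s)=\sin^2(\pi s)/(\pi^2s)$. Hence
\[
 S(p,q,t)=
 \begin{cases}
  0, & |p|\ge1,\\[1mm]
  \dfrac{F(t+q-q|p|/2)-F(t+q|p|/2)}{q}, & |p|<1,\ q\ne0,\\[3mm]
  (1-|p|)\,F'(t), & |p|<1,\ q=0 .
 \end{cases}
\]
The points of $\Gamma_1$ with $|p|<1$ are the $(0,k,\ell)$ with $k,\ell\in\ZZ$.
The function $F$ has double zeros at the nonzero integers, while $F(0)=0$ and
$F'(0)=1$. So $S$ equals $1$ at the identity and vanishes on the rest of
$\Gamma_1$. This says that $\pi(\Gamma_1)\chi_E$ is orthonormal.

\begin{thebibliography}{99}
\bibitem{Ba} R. Balan: {\em Density and redundancy of the noncoherent
Weyl-Heisenberg superframes.} Contemp. Math. {\bf 247} (1999), 29--41.
\bibitem{Be} B. Bekka: {\em Square integrable representations, von Neumann
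algebras and an application to Gabor analysis.} J. Fourier Anal. Appl.
{\bf 10} (2004), 325--349.
\bibitem{CM1} B. Currey and A. Mayeli: {\em Gabor fields and wavelet sets for
the Heisenberg group.} arXiv:0903.4989.
\bibitem{CM2} B. Currey and A. Mayeli: {\em A density condition for
interpolation on the Heisenberg group.} arXiv:1007.4043.
\bibitem{DGM} I. Daubechies, A. Grossmann and Y. Meyer: {\em Painless
nonorthogonal expansions.} J. Math. Phys. {\bf 27} (1986), 1271--1283.
\bibitem{Di} J. Dixmier: {\em $C^*$-Algebras.} North-Holland, Amsterdam, 1977.
\bibitem{Fo} G.B. Folland: {\em Harmonic Analysis in Phase Space.} Princeton
University Press, Princeton, 1989.
\bibitem{Fo2} G.B. Folland: {\em A Course in Abstract Harmonic Analysis.} CRC
Press, Boca Raton, 1995.
\bibitem{Fu} H. F\"uhr: {\em Sampling theorems for the Heisenberg group.}
arXiv:math/0110274.
\bibitem{Fu2} H. F\"uhr: {\em Abstract Harmonic Analysis of Continuous Wavelet
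Transforms.} Lecture Notes in Math. {\bf 1863}, Springer, Berlin, 2005.
\bibitem{GW} C.S. Gordon and E.N. Wilson: {\em The spectrum of the Laplacian on
Riemannian Heisenberg manifolds.} Michigan Math. J. {\bf 33} (1986), 253--271.
\bibitem{HW} D. Han and Y. Wang: {\em Lattice tiling and the Weyl-Heisenberg
frames.} Geom. Funct. Anal. {\bf 11} (2001), 742--758.
\bibitem{Ou1} V. Oussa: {\em Bandlimited spaces on some 2-step nilpotent Lie
groups with one Parseval frame generator.} arXiv:1111.5559.
\bibitem{Ou2} V. Oussa: {\em Regular sampling on metabelian nilpotent Lie
groups.} arXiv:1508.00872.
\bibitem{RV} J.L. Romero and J.T. van Velthoven: {\em The density theorem for
discrete series representations restricted to lattices.} arXiv:2003.08347.
\end{thebibliography}

\end{document}
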